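\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Qn}[Thm]{Question}
\newtheorem{Rmk}[Thm]{Remark}

\numberwithin{equation}{Thm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\title{A converse theorem for L-functions of $p$-adic characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

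\begin{document}

\begin{abstract}
We determine the $p$-adic characters of $1+t\FF_q[[t]]$ whose twisted $L$-functions are $p$-adic meromorphic, with a number of zeros and poles in each disk that is at most linear in the rank of the twist. They are exactly the unit root parts of nuclear overconvergent $\sigma$-modules. This is a converse to the rank one case of Dwork's conjecture. Equivalently, the Witt coordinates $c_i$ of the character are computed from the digits of $i$ by compact operators. We prove the analogous statement for a disk of any radius. In particular, such a continuation beyond the unit disk exists if and only if $(c_i)$ is $c\log$-convergent for some $c>0$. Finally, we show by examples that the twists cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $q=p^a$. A \emph{$p$-adic character} is a continuous homomorphism
\[
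\chi:1+t\FF_q[[t]]\longrightarrow \ZZ_p^*.
\]
Class field theory identifies it with a rank one $p$-adic Galois representation of $\FF_q(t)$ ramified at a single place. Its $L$-function is
\[
L(\chi,s)=\prod_{f}\frac{1}{1-\chi(f)s^{\deg f}},
\]
the product being over the irreducible polynomials $f\in 1+t\FF_q[t]$. Using Witt vectors, Davis and Wan \cite{DW} showed that $p$-adic characters correspond bijectively to sequences $(c_i)_{(i,p)=1}$ in $\ZZ_q$ that tend to zero. If $\lambda$ is the Teichm\"uller lift of a reciprocal root of $f$, and $\Tr$ is the absolute trace, then
\[
\chi(f)=\prod_{(i,p)=1}(1+p)^{\Tr(c_i\lambda^i)}.
\]

We recall what is known about the continuation of $L(\chi,s)$. Katz \cite{Katz} conjectured that the $L$-function of any $p$-adic representation is meromorphic everywhere. Meromorphy holds on the closed unit disk \cite{Crew,EK}, but Wan \cite{Wan96} showed that it can fail beyond it. There are two kinds of positive result. The first assumes a rate of decay: if $(c_i)$ is $c\log$-convergent, then $L(\chi,s)$ is meromorphic for $|s|<q^c$, and this radius cannot be increased in general \cite{DS,Wan96,DW}. The second is Dwork's conjecture, proved by Wan \cite{Wan99,Wan00a,Wan00b}. In rank one it gives meromorphy everywhere for the unit root part of a nuclear overconvergent $\sigma$-module, although such a character may decay only logarithmically. Later work has simplified this proof \cite{Hae}, extended it to families \cite{GK}, and studied the zeros and poles \cite{DWX,LW}. All these results give sufficient conditions for meromorphy. We know of no earlier converse, and the question posed in \cite{DW} asks for one.

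\begin{Qn}\label{question}
For which $p$-adic characters $\chi$ is $L(\chi,s)$ meromorphic?
\end{Qn}

A single $L$-function says very little about $\chi$. We will see in Proposition~\ref{universal} that $L(\chi,s)$ can be rational while $(c_i)$ decays as slowly as one likes. As in the converse theorems for automorphic forms, one should consider twists and impose a bound on their growth. For an $r\times r$ matrix $M(x)$ over $\overline{\ZZ}_p[x]$, put
\[
L(\chi\otimes M,s)=\prod_f \frac{1}{\det\bigl(1-\chi(f)\,M(\lambda^{q^{d-1}})\cdots M(\lambda^q)M(\lambda)\,s^d\bigr)},\qquad d=\deg f .
\]
This is the $L$-function of the twist of $\chi$ by the $\sigma$-module with Frobenius matrix $M$. We call $M$ a \emph{twist of rank $r$} if its entries have degree less than $q$. With twists included, Question~\ref{question} has a complete answer. We state it here for $q=p$, putting $c_i=0$ when $p\mid i$.

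\begin{Thm}\label{intro thm}
Let $\chi$ be a $p$-adic character of $1+t\FF_p[[t]]$ with sequence $(c_i)$. The following are equivalent.
\begin{enumerate}
\item For every $R$ there is a constant $N$ such that, for every $r$ and every twist $M$ of rank $r$, the function $L(\chi\otimes M,s)$ is meromorphic on $|s|\le R$ and has at most $Nr$ zeros and poles there.
\item There are compact operators $A_0,\dots,A_{p-1}$ on a $p$-adic Banach space, a vector $v$ and a continuous linear form $\ell$ such that
\[
c_i=\ell(A_{b_{n-1}}\cdots A_{b_1}A_{b_0}v)
\]
whenever $i=b_0+b_1p+\dots+b_{n-1}p^{n-1}$ with $0\le b_j<p$.
\item The character $\chi$ is the unit root part of a nuclear overconvergent $\sigma$-module on the affine line, normalized as in Definition~\ref{nuclear def}.
\end{enumerate}
\end{Thm}

The implication (3)$\Rightarrow$(1) is Wan's theorem, with the dependence on $r$ made explicit. Our main result is (1)$\Rightarrow$(3), which says that the mechanism behind Dwork's conjecture is the only possible source of such a continuation. Condition (2) is a criterion in the coordinates of \cite{DW}. When the Banach space is finite dimensional, it says that $(c_i)$ is $p$-regular in the sense of Allouche and Shallit \cite{AS}. Theorem~\ref{main} treats every $q$ and disks of every radius. It implies that (1) holds for some $R>1$ exactly when $(c_i)$ is $c\log$-convergent for some $c>0$, so the decay condition of Dwork and Sperber is necessary as well as sufficient.

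The proof of the converse has three steps. First, a Hartogs theorem shows that the twisted $L$-functions are meromorphic in the coefficients of $M$. Next, a degenerate twist turns this into a bound for certain determinants built from the Dwork operators of $\chi$. Finally, the theory of noncommutative rank converts the bound into a lattice on which these operators are close to having finite rank. In the last step we adapt Hirai's duality for Dieudonn\'e determinants \cite{Hir}; see also \cite{Oki}. Realizations by compact operators also occur in complex noncommutative function theory \cite{AMS}.

We treat only the characters considered in \cite{DW}. We do not prove a converse for representations of higher rank or over other curves, and we do not know whether the bound $Nr$ can be dropped from (1).

\subsection*{Notation and conventions}
We normalize $|p|=1/p$ and count zeros and poles with multiplicity. The letter $K$ denotes a finite extension of $\QQ_q$, which we enlarge when needed. It has ring of integers $\OO$ and uniformizer $\varpi$. We write $\sigma$ for the Frobenius of $\ZZ_q$ and $\Log$ for the $p$-adic logarithm. Let $V=K\langle x\rangle$, with Gauss norm $\|\cdot\|$ and unit ball $V^\circ$, and let $\|\cdot\|_\rho$ be the Gauss norm of radius $\rho$. For $v\in V$ put $\varphi(v)=v(x^q)$ and $\ev(v)=v(0)$. A \emph{digit} is an integer $b$ with $0\le b<q$. A \emph{word} $w=(b_0,\dots,b_{n-1})$ has length $|w|=n$ and value $[w]=\sum b_jq^j$. Given operators $A_b$ indexed by the digits, we put $A_w=A_{b_{n-1}}\cdots A_{b_0}$.

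\section{Preliminaries}

This section sets up the twisted $L$-functions, states the general theorem, and records two results that we take from the literature.

\subsection{Twisted $L$-functions}
To a character $\chi$ with sequence $(c_i)$ we attach the series
\[
f_\chi=\sum_{j=0}^{a-1}\sum_{(i,p)=1}\sigma^j(c_i)x^{ip^j},\qquad h_\chi=\exp\bigl(f_\chi\Log(1+p)\bigr).
\]
No exponent occurring in $f_\chi$ is divisible by $q$. We say that $h$ \emph{represents} $\chi$ if $h=h_\chi\, e/\varphi(e)$ for some $e\in 1+\varpi xV^\circ$.

For a square matrix $G$ over $V^\circ$, write $G_n=G(x^{q^{n-1}})\cdots G(x^q)G(x)$ and
\[
L(G,s)=\exp\Bigl(\sum_{n\ge1}\frac{s^n}{n}\sum_{\lambda^{q^n-1}=1}\Tr G_n(\lambda)\Bigr),\qquad C(G,s)=\prod_{k\ge0}L(G,q^ks).
\]
Both series have integral coefficients, and $L(G,s)=C(G,s)/C(G,qs)$. If $h$ represents $\chi$, then $L(\chi\otimes M,s)=L(hM,s)$.

For each digit $b$, the Cartier operator on $V$ is $\Lambda_b(\sum v_ix^i)=\sum v_{qi+b}x^i$. Given $h\in1+\varpi xV^\circ$, define $\Psi_b(v)=\Lambda_b(hv)$. These operators have norm at most $1$, and
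\[
hv=\sum_b x^b\varphi(\Psi_bv).
\]
If $|w|=n$, then $\ev(\Psi_wv)$ is the coefficient of $x^{[w]}$ in $h_nv$.

We write a twist of rank $r$ as $M_X=\sum_bX_bx^{q-1-b}$, where $X=(X_b)$ is a tuple of $r\times r$ matrices. Then $C(hM_X,s)=C_h(sX)$ for a power series $C_h(X)$ in the entries of $X$.

\begin{Lem}\label{trace}
Suppose that $h$ is a polynomial of degree at most $n$, and let $P$ be the space of polynomials of degree at most $n$. Then
\[
C_h(X)=\det(1-X_{q-1})\,\det\Bigl(1-\sum_b\Psi_b\otimes X_b\ \Big|\ P\otimes K^r\Bigr).
\]
For general $h$, the series $C_h(X)$ lies in $\OO\langle X\rangle$ and is the limit there of the polynomials attached to the truncations of $h$.
\end{Lem}

\begin{proof}
Let $t_w$ be the sum of the coefficients of $h_l$ in the degrees congruent to $[w]$ modulo $q^l-1$, where $l=|w|$. Summing over roots of unity gives
\[
\log C_h(X)=-\sum_{l\ge1}\frac1l\sum_{|w|=l}t_w\Tr X_w .
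\]
The trace of $\Psi_w$ on $P$ is the sum of the coefficients of $h_l$ in the degrees $[w]+(q^l-1)j$ with $j\ge0$. This equals $t_w$, unless every digit of $w$ is $q-1$, when it equals $t_w-1$. The formula follows. Two truncations that agree modulo $\varpi^m$ give determinants, on a common $P$, that agree modulo $\varpi^m$. This proves the last assertion.
\end{proof}

\subsection{Regular series and nuclear matrices}

\begin{Def}
Let $1<R<\infty$. A series $f=\sum f_ix^i\in V$ is \emph{$R$-regular} if there are a Banach space $E$ over $K$, a vector $v\in E$, a continuous linear form $\ell$ and continuous operators $A_b$ such that
\[
f_{[w]}=\ell(A_wv)\quad\text{for all words }w,
\]
and each $A_b$ is the sum of an operator of finite rank and an operator of norm at most $1/R$. If the $A_b$ can be taken compact, we call $f$ \emph{$\infty$-regular}.
\end{Def}

\begin{Def}\label{nuclear def}
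Let $B=(B_{ij})_{i,j\ge0}$ be a finite or countable square matrix over $V$ in which each row tends to zero. Suppose there are $\rho>1$ and $\theta<1$ with
\[
\|B_{00}-1\|_\rho\le\theta,\qquad \|B_{ij}\|_\rho\le\theta\quad\text{for }(i,j)\ne(0,0).
\]
Put $\nu_j=\sup_i\|B_{ij}\|_\rho$. We call $B$ \emph{$R$-nuclear} if $\nu_j\le1/R$ for all but finitely many $j$, and \emph{$\infty$-nuclear} if $\nu_j\to0$.
\end{Def}

These conditions remain true when $\rho$ is decreased. Up to transposition and a diagonal change of basis, $\infty$-nuclear matrices are the Frobenius matrices of the normalized nuclear overconvergent $\sigma$-modules of \cite{Wan99,Wan00b,Hae}.

Given such a $B$, introduce variables $U=(U_1,U_2,\dots)$ and put
\[
\Delta=B_{00}+\sum_{i\ge1}U_iB_{i0},\qquad \Theta_j=\Delta^{-1}\Bigl(B_{0j}+\sum_{i\ge1}U_iB_{ij}\Bigr)\quad(j\ge1).
\]
The map $(u_j)\mapsto(\Theta_j(x,\varphi u))$ is a contraction, with constant $\theta$, on the null sequences in $V^\circ$. So there is a unique row vector $u=(1,u_1,u_2,\dots)$ over $V^\circ$, with $u_j\to0$, such that
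\[
\varphi(u)B=hu
\]
for some $h\in V$. Here $h=\Delta(x,\varphi u)$ and $\|u_j\|\le\theta$ for $j\ge1$. We call $h$ the \emph{unit root} of $B$ and $u$ its \emph{eigenvector}.

We can now state the general form of Theorem~\ref{intro thm}.

\begin{Thm}\label{main}
Let $\chi$ be a $p$-adic character and let $1<R\le\infty$. The following are equivalent.
\begin{enumerate}
\item For every $R_0\in(1,R)$ there is a constant $N$ such that, for every $r$ and every twist $M$ of rank $r$, the function $L(\chi\otimes M,s)$ is meromorphic on $|s|\le R_0$ and has at most $Nr$ zeros and poles there.
\item For every $R_0\in(1,R)$, the series $f_\chi$ is $R_0$-regular.
\item For every $R_0\in(1,R)$, the character $\chi$ is represented by the unit root of an $R_0$-nuclear matrix.
\end{enumerate}
If these hold with $R=\infty$, then (2) and (3) also hold with $R_0=\infty$.
\end{Thm}

\subsection{Two known results}
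The first is the nonarchimedean Hartogs theorem for meromorphic functions, due to Bartenwerfer and L\"utkebohmert \cite{Bar,Lut76}. An exposition is in \cite{Lut22}. Let $\DD$ be the closed unit disk and $\partial\DD$ the unit circle.

\begin{Thm}\label{hartogs}
Let $Y'\subset Y$ be concentric closed polydisks over $K$ of the same dimension. Every meromorphic function on $(Y'\times\DD)\cup(Y\times\partial\DD)$ is a quotient of two holomorphic functions on $Y\times\DD$.
\end{Thm}

The second characterizes the linear matrices of full noncommutative rank.

\begin{Thm}\label{ncrank}
Let $T_e:E\to E'$ be finitely many linear maps between vector spaces of the same finite dimension over a finite field $k$. Suppose that $\dim\sum_eT_eS\ge\dim S$ for every subspace $S\subset E$. Then there are $d\ge1$ and $d\times d$ matrices $Z_e$ over $\overline{k}$ such that $\sum_eT_e\otimes Z_e$ is invertible.
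\end{Thm}

Over $\overline k$ this combines King's criterion \cite{King} with the description of semi-invariants in \cite{DeW,DZ}; see \cite[\S\S1.2--1.3]{IQS}. The hypothesis passes from $k$ to $\overline k$. Indeed, the subspaces maximizing $\dim S-\dim\sum T_eS$ are closed under sums, so the largest one is Galois stable.

\section{Characters in terms of lattices}

In this section we show that conditions (2) and (3) of Theorem~\ref{main} are equivalent. Both are statements about the following objects. Fix $h\in1+\varpi xV^\circ$.

\begin{Def}
Let $0\ne\pi\in\varpi\OO$. A \emph{$\pi$-lattice for $h$} is an $\OO$-submodule $\cA\subset V$ such that $\ev(\cA)$ is bounded and each $\Psi_b\cA$ lies in finitely many cosets of $\pi\cA$. A \emph{$0$-lattice} is a module that is a $\pi$-lattice for every such $\pi$.
\end{Def}

When $\pi=0$ we read $1/|\pi|$ as $\infty$.

\begin{Lem}\label{saturate}
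Let $\cA$ be a $\pi$-lattice with $\pi\neq0$. Then its closure $\overline\cA$ is compact. For all large $m$, the compact module $\cA'=V^\circ\cap\varpi^{-m}\overline\cA$ satisfies
\begin{equation}\label{sat}
\Psi_b(\cA'\cap\delta V^\circ)\subset\delta\cA'\qquad\text{for all $b$ and all }\delta\in\OO\text{ dividing }\pi.
\end{equation}
Moreover, $\cA'$ is a $\pi'$-lattice whenever $\cA$ is.
\end{Lem}

\begin{proof}
Choose a finite set $\Sigma$ with $\Psi_b\cA\subset\Sigma+\pi\cA$ for all $b$, and a ball $\beta V^\circ$ containing $\Sigma$. By induction, $\Psi_w\cA\subset\beta V^\circ+\cA$ for all $w$. So the numbers $\ev(\Psi_wv)$ with $v\in\cA$ are uniformly bounded. For $|w|=n$ these are the coefficients of $h_nv$ in degrees below $q^n$, and $h_n$ is a unit of $\OO[[x]]$. Hence $\cA$ is bounded. Now use $v=h^{-1}\sum x^b\varphi(\Psi_bv)$. If finitely many balls of radius $\varepsilon$ cover $\cA$, then so do finitely many balls of radius $|\pi|\varepsilon$. Therefore $\overline\cA$ is compact.

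Suppose that $\cA$ is a $\pi'$-lattice. The map $\Psi_b:\overline\cA\to V/\pi'\overline\cA$ has finite image and closed kernel, so its kernel is open. In other words, $\Psi_bv\in\pi'\overline\cA$ for all $v\in\overline\cA$ of small norm. Taking $\pi'=\pi$, we find $\Psi_b\cA'\subset\pi\varpi^{-m}\overline\cA$ for large $m$, and \eqref{sat} follows. For general $\pi'$, we find $\Psi_bv\in\pi'\cA'$ for all $v\in\cA'$ of small norm. These $v$ form a submodule of finite index.
\end{proof}

We call $\cA'$ a \emph{saturation} of $\cA$. It is stable under the $\Psi_b$, and for large $m$ it contains any given finite subset of $V^\circ\cap K\cA$. A compact torsion-free $\OO$-module is a product of copies of $\OO$, and any topological basis of its reduction modulo $\varpi$ lifts to a topological basis.

\begin{Lem}\label{regular}
A series $f\in V$ is $(1/|\pi|)$-regular if and only if it lies in a $\pi$-lattice for $h=1$. Here $\pi=0$ is allowed.
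\end{Lem}

\begin{proof}
Suppose that $f$ lies in a $\pi$-lattice, and let $\cA$ be a saturation. Then $E=K\cA$ is a Banach space with unit ball $\cA$. Take $A_b=\Lambda_b$, $v=f$ and $\ell=\ev$. If $\Lambda_b\cA\subset\Sigma+\pi'\cA$ with $\Sigma\subset\cA$ finite, let $J$ be a projection of norm at most $1$ onto the span of $\Sigma$. Then $\Lambda_b-J\Lambda_b$ has norm at most $|\pi'|$, as required.

Conversely, suppose given $E,v,\ell,A_b$, and let $W$ be the span of the vectors $A_wv$. There is a linear map $\iota:W\to V$ with $\iota(A_wv)=\Lambda_wf$. It is well defined because the coefficient of $x^{[w]}$ in $\iota(y)$ must be $\ell(A_wy)$. A bounded subset of a finite dimensional $K$-vector space is totally bounded. Hence the image under $\iota$ of a ball of $W$ about $0$ containing $v$ is a $\pi$-lattice.
\end{proof}

The next lemma is used only for the last sentence of Theorem~\ref{main}.

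\begin{Lem}\label{diagonal}
Suppose that for every $j\geq 1$ there is a $p^j$-lattice for $h$ containing $1$. Then there is a $0$-lattice for $h$ containing $1$.
\end{Lem}

\begin{proof}
For $j\ge2$, let $\cM_j$ be the intersection of all compact submodules of $V^\circ$ that contain $1$ and satisfy \eqref{sat} with $\pi=p^{j^2}$. Then $\cM_j$ has these properties itself, and $\cM_j\subset\cM_{j+1}$. Let $W$ be the $K$-span of the series $\Psi_w1$. The closure of $W\cap\cM_j$ also has these properties, so $W\cap\cM_j$ is dense in $\cM_j$. Define
\[
S_{j,n}=p^{-(j-1)n}(\cM_j\cap p^{jn}V^\circ)\subset p^nV^\circ,\qquad \cA_j=\sum_{n\ge0}S_{j,n}.
\]
Here and below we allow infinite sums, so $\cA_j$ is compact. The module $p^{(j-1)n}S_{j,n}$ has finite index in $\cM_j$. Consequently, for every $c$, each scalar multiple of $\cM_j$ lies in finitely many cosets of $p^c\cA_j$. We use this twice.

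First, $\Psi_bS_{j,n}\subset S_{j,n}$ for all $n$, and \eqref{sat} gives $\Psi_bS_{j,n}\subset p^jS_{j,n-j}$ for $n\ge j$. So $\Psi_b\cA_j\subset\Sigma_j+p^j\cA_j$ for a finite set $\Sigma_j$. By density we may take $\Sigma_j\subset W\subset K\cA_2$.

Second, if $k<j$, then $S_{k,n}\subset p^{c(n)}S_{j,\lfloor kn/j\rfloor}$, where
\[
c(n)=(j-1)\lfloor kn/j\rfloor-(k-1)n\longrightarrow\infty .
\]
So $\cA_k$ lies in finitely many cosets of $p^c\cA_j$ for every $c$.

Put $e_2=0$, and for $j>2$ choose $e_j\ge j$ with $p^{e_j}\Sigma_j\subset p^j\cA_2$. The module $\cA=\sum_{j\ge2}p^{e_j}\cA_j$ is compact and contains $1$. Fix $j>2$. Each $\Psi_b$ maps the summands of index at least $j$ into $p^j\cA$. The other summands lie in finitely many cosets of $p^{e_j}\cA_j$. Thus $\cA$ is a $p^j$-lattice.
\end{proof}

We now pass from lattices to matrices.

\begin{Prop}\label{to matrix}
Let $\cA$ be a $\pi$-lattice for $h$ with $1\in K\cA$. Let $R_0<1/|\pi|$, or let $R_0=\infty$ if $\pi=0$. After enlarging $K$, the series $h$ is the unit root of an $R_0$-nuclear matrix whose entries are polynomials of degree less than $q$. Given $g\in V^\circ\cap K\cA$, we can also arrange that $g=\sum_{j\ge0}\beta_ju_j$ with $\sup|\beta_j|<p^{1/2}$, where $u$ is the eigenvector.
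\end{Prop}

\begin{proof}
We have $\Psi_b1\equiv\Lambda_b1\pmod{\varpi V^\circ}$. Replacing $\cA$ by a saturation, we may assume that it contains $1$, $g$ and each $\varpi^{-1}(\Psi_b1-\Lambda_b1)$. The image of $\cA$ in $V^\circ/\varpi V^\circ$ is a finite dimensional space of polynomials. Choose a topological basis $u_0=1,u_1,u_2,\dots$ of $\cA$ such that $u_0,\dots,u_n$ reduce to a basis of this space with strictly increasing degrees, and $u_j\in\varpi V^\circ$ for $j>n$. Write
\[
\Psi_bu_j=\sum_iB^{(b)}_{ij}u_i,\qquad B=\sum_bx^bB^{(b)} .
\]
Then $\varphi(u)B=hu$. Since $u_j\to0$, each row of $B$ tends to zero, and almost all columns are divisible by $\pi$. If $\pi=0$, the columns tend to zero.

Consider $B$ modulo $\varpi$. Column $0$ is $(1,0,0,\dots)$, and the columns $j>n$ vanish by \eqref{sat}. For $1\le j\le n$, column $j$ is supported in the rows $i<j$ and $i>n$, because $\Lambda_b$ lowers the degree of a nonconstant polynomial.

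Adjoin an element $\tau$ with $|\tau|<1$ close to $1$, and replace $u_j$ by $\tau^ju_j$ for $1\le j\le n$. Every entry of $B$ of norm $1$, other than $B_{00}$, becomes divisible by $\tau$. No entry grows by a factor larger than $|\tau|^{-n}$, and the coordinates of $g$ are bounded by $|\tau|^{-n}$. The new matrix has the required properties if first $|\tau|$ and then $\rho$ are chosen close enough to $1$.
\end{proof}

In the other direction, a matrix gives a lattice that is also a ring.

\begin{Prop}\label{ring}
Let $B$ be $R_0$-nuclear, with unit root $h$ and eigenvector $u$, and suppose $\rho=1/|\xi|$ with $\xi\in K$. Let $\cE\subset V^\circ$ be the image of $\OO[[\xi x,U_1,U_2,\dots]]$ under $U_j\mapsto u_j$. Then $\cE$ is a compact ring, stable under the $\Lambda_b$. It is a $\pi$-lattice for the series $1$ whenever $|\pi|\ge1/R_0$. Furthermore, $\Lambda_b\Log h\in K\cE$ for all $b$.
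\end{Prop}

\begin{proof}
The monomials $(\xi x)^iu^m$ tend to zero, so $\cE$ is well defined and compact. For a series $G$ in $\xi x$ and $U$ with bounded coefficients, we have
\[
\Lambda_b\bigl(G(x,\varphi u)\bigr)=(\Lambda_bG)(x,u),
\]
where on the right $\Lambda_b$ treats the $U_j$ as constants. If $i=ql+b$, then $\Lambda_b((\xi x)^i)=\xi^{i-l}(\xi x)^l$, and $i-l\ge i/2$.

The coefficients of $\Theta_j$ are bounded by $\nu_j$, and $u_j=\Theta_j(x,\varphi u)$. Taking $G=(\xi x)^i\Theta^m$, we see that $\Lambda_b((\xi x)^iu^m)\in\gamma\cE$ for a scalar $\gamma$ with
\[
|\gamma|\le|\xi|^{i/2}\prod_{j\ge1}\nu_j^{m_j}.
\]
For nonzero $\pi$ with $|\pi|\ge1/R_0$, this is at most $|\pi|$ for all but finitely many $(i,m)$. This proves the assertions about $\cE$. For the last assertion take $G=\Log\Delta$.
\end{proof}

\begin{Cor}\label{two three}
Conditions (2) and (3) of Theorem~\ref{main} are equivalent. So are their versions with $R_0=\infty$.
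\end{Cor}

\begin{proof}
Suppose that $f_\chi$ lies in a $\pi$-lattice for the series $1$. Add $\OO\cdot1$ to this lattice and apply Proposition~\ref{to matrix} with $g=f_\chi$. Let $\cE$ be the ring attached to the resulting matrix. The coefficients of $\Log(1+p)(\beta_0+\sum_{j\ge1}\beta_jU_j)$ have supremum less than $p^{-1/2}\le p^{-1/(p-1)}$, so the exponential of this series is integral. Hence $h_\chi\in\cE$. Since $h_\chi\cE\subset\cE$, the ring $\cE$ is a $\pi'$-lattice for $h_\chi$. Here $|\pi'|$ is as close to $|\pi|$ as we wish, and $\pi'=0$ if $\pi=0$. A second application of Proposition~\ref{to matrix} gives (3).

Conversely, suppose that the unit root $h$ of $B$ represents $\chi$. Then
\[
\Log h=f_\chi\Log(1+p)+g-\varphi(g)
\]
for some $g\in xV$. We have $\Lambda_0f_\chi=0$, $\Lambda_0\varphi=1$, and $\Lambda_b\varphi=0$ for $b\ne0$. Therefore
\[
\sum_{n\ge0}\Lambda_b\Lambda_0^n\Log h=\Log(1+p)\,\Lambda_bf_\chi\qquad(b\ne0).
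\]
By Proposition~\ref{ring}, all terms on the left lie in one scalar multiple of $\cE$, which is closed. So $\Lambda_bf_\chi\in K\cE$ for all $b$. Then $\cE+\OO f_\chi$ is a $\pi$-lattice whenever $\cE$ is, and Lemma~\ref{regular} gives (2).
\end{proof}

\section{Meromorphic continuation}

We prove (3)$\Rightarrow$(1) by Wan's limiting argument \cite{Wan99}, keeping track of the rank of the twist.

\begin{Prop}\label{direct}
Let $h$ be the unit root of an $R_2$-nuclear matrix $B$, and let $1<R_0<R_2<\infty$. There is a constant $N$ such that, for every twist $M$ of rank $r$, the function $L(hM,s)$ is meromorphic on $|s|\le R_0$ with at most $Nr$ zeros and poles there.
\end{Prop}

\begin{proof}
Decrease $\rho$ so that $R_1=R_2\rho^{1-q}$ exceeds $R_0$. We claim that there is a constant $H$, independent of $M$ and $r$, such that
\begin{equation}\label{quotient}
C(hM,s)=F/D,\qquad F(0)=D(0)=1,\qquad \|F\|_{R_1},\ \|D\|_{R_1}\le H^r .
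\end{equation}
This suffices, because $F$ and $D$ then have at most $r\log H/\log(R_1/R_0)$ zeros each in $|s|\le R_0$.

Enlarge $K$ to contain the coefficients of $M$. Since $K$ is locally compact, the series of the form \eqref{quotient} are closed under coefficientwise limits. The contractions attached to the finite upper left corners of $B$ converge pointwise to the one attached to $B$, so the unit roots of these corners converge to $h$. We may thus assume that $B$ is finite, provided that $H$ depends only on $\rho$, $R_2$ and the original sequence $(\nu_j)$.

For $\lambda^{q^n-1}=1$, the matrix $B_n(\lambda)$ has the $1$-unit $h_n(\lambda)$ as an eigenvalue, and its other eigenvalues are nonunits. So $\Tr B_n(\lambda)^k\to h_n(\lambda)$ as $k=1+p^m\to\infty$. The identity
\[
\Tr A^k=\sum_{i=1}^k(-1)^{i-1}i\,\Tr(\Sym^{k-i}A)\Tr(\wedge^iA)
\]
now gives
\[
C(hM,s)=\lim_k\ \prod_{i=1}^kC(\Sym^{k-i}B\otimes\wedge^iB\otimes M,s)^{(-1)^{i-1}i}.
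\]

Let $G=\sum G^{(l)}x^l$ be a finite overconvergent matrix whose columns have $\rho$-norms $\mu_\alpha$. By Dwork's trace formula, $C(G,s)$ is the Fredholm determinant of the block matrix $(G^{(ql-l')})_{l,l'\ge0}$. Its principal minor on a set of indices $(\alpha,l)$ is bounded by the product of the numbers $\mu_\alpha\rho^{-(q-1)l}$. Hence
\[
\|C(G,s)\|_{R_1}\le\prod_{\alpha,l}\max\bigl(1,R_1\mu_\alpha\rho^{-(q-1)l}\bigr).
\]

Take $G=\Sym^{k-i}B\otimes\wedge^iB\otimes M$. We have $\|M\|_\rho\le\rho^{q-1}$. So $R_1\mu_\alpha$ is at most $R_2$ times the product of the $\nu_j$ over the indices in the corresponding basis vector of $\Sym^{k-i}\otimes\wedge^i$. Recall that $\nu_0=1$, that $\nu_j\le\theta$ for $j\ge1$, and that $\nu_j\le1/R_2$ for almost all $j$. It follows that the number of pairs $(i,\alpha)$ with $R_1\mu_\alpha>1$ is $O(r)$, uniformly in $k$, and that $i$ is bounded for these pairs. Collecting the factors with $i$ odd and with $i$ even proves \eqref{quotient}.
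\end{proof}

\section{Converting from $L$-functions to a lattice}

In this section we prove (1)$\Rightarrow$(3). Assume condition (1) of Theorem~\ref{main}. Fix a nonzero $\pi\in\varpi\OO$ such that $R_0=1/|\pi|$ is less than $R$. Our goal is to construct a $\pi$-lattice containing $1$.

We first choose a convenient $h$. The operator $\Psi_0$ attached to $h_\chi$ preserves constant terms and reduces to $\Lambda_0$ modulo $\varpi$. So $\Psi_0^nv\to0$ for all $v\in xV$, and $\Psi_0^n1$ converges to some $e\in1+\varpi xV^\circ$ with $\Psi_0e=e$. From now on we take $h=h_\chi e/\varphi(e)$. For this $h$,
\[
\Psi_01=1,\qquad \ev\circ\Psi_0=\ev .
\]
The same identities hold for the truncations of $h$.

\subsection{Varying the twist}

\begin{Prop}\label{joint}
There is a constant $H>1$ with the following property. For every $r$ we can write $C_h(X)=F(X)/D(X)$, where $F$ and $D$ converge and are bounded by $H^r$ on the closed polydisk of radius $R_0$, and $|D|=1$ on the closed unit polydisk.
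\end{Prop}

\begin{proof}
Within this proof we enlarge $K$ freely, so that all radii lie in $|K^*|$. Fix $R_1\in(R_0,R)$. Let $z=(z_1,\dots,z_m)$ list the entries of $X$, and write
\[
C=C_h(sX)=\sum_{n\ge0}\gamma_n(z)s^n,
\]
with $\gamma_n$ homogeneous of degree $n$. Only boundedly many factors $L(hM_X,q^js)$ have zeros or poles in $|s|\le R_1$. So there is an integer $N$, independent of $r$, such that for every integral $z$ the function $C$ has at most $k=Nr$ zeros and poles in that disk. None of them lies in $|s|<1$. Thus, for every integral $z$, there is a polynomial
\begin{equation}\label{denominator}
Q=1+y_1s+\dots+y_ks^k\quad\text{with}\quad|y_j|\le1,\quad\|QC\|_{R_1}\le R_1^k .
\end{equation}

\emph{Step 1: the generic twist.} Let $\cK$ be the completion of $K(z)$ for the Gauss norm. We claim that \eqref{denominator} has a solution over $\cK$. If we impose the last condition on only finitely many coefficients of $QC$, we get a system $\|Ay+v\|\le1$, where $A$ has rank $k$ and the entries of $A$ and $v$ are polynomials in $z$. The minimum of $\|Ay+v\|$ is the largest absolute value of a $(k+1)$-minor of $(A\,|\,v)$, divided by the largest absolute value of a $k$-minor of $A$. At a suitable integral point $z$, all these minors attain their Gauss norms. So each finite system is solvable over $\cK$. The solution sets form a decreasing sequence of cosets of submodules of $\OO_\cK^k$. Since $\OO_\cK$ is a complete discrete valuation ring, $\OO_\cK^k$ is linearly compact, and the cosets have a common point. This proves the claim.

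Hence $C$ is meromorphic over $\cK$ on $|s|<R_1$. Choose $R_2\in(R_0,R_1)$ such that $C$ has no pole with $|s|=R_2$. Replace $Q$ by its factor that has constant term $1$ and vanishes exactly at the poles in $|s|<R_2$. We still have $\|Q\|_{R_2}\le R_1^k$ and $\|QC\|_{R_2}\le R_1^k$.

\emph{Step 2: an open set of twists.} We claim that there is a nonconstant homogeneous polynomial $P(z)$ of Gauss norm $1$ such that the coefficients of $Q$ are holomorphic on
\[
\mathcal U=\{z\in\DD^m:|P(z)|=1\}.
\]
We may assume that $d=\deg Q>0$. Let $\Gamma_n=(\gamma_{n+i+j})_{0\le i,j<d}$, and let $\Gamma_n^0$ be the corresponding Hankel matrix for the sum of the principal parts of $C$ in $|s|<R_2$. Then $\Gamma_0^0$ is invertible and $\Gamma_n^0=\Gamma_0^0S^n$, where $S$ is the companion matrix formed from the coefficients of $Q$. The eigenvalues of $S$ have absolute value greater than $1/R_2$, while $\Gamma_n-\Gamma_n^0=O(R_2^{-n})$. So $(\Gamma_n^0)^{-1}\Gamma_n\to1$ and
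\[
\Gamma_n^{-1}\Gamma_{n+1}\longrightarrow S .
\]
The determinants $\delta_n=\det\Gamma_n$ are homogeneous polynomials, and $\delta_{n+1}/\delta_n\to\det S\ne0$. For $n_0$ large and $n\ge n_0$, it follows that $\delta_n$ equals $\delta_{n_0}(\delta_{n_0+1}/\delta_{n_0})^{n-n_0}$ times a $1$-unit of $\cK$. Let $P$ be a scalar multiple of $\delta_{n_0}\delta_{n_0+1}$ of norm $1$. Then every $\delta_n$ with $n\ge n_0$ is invertible on $\mathcal U$. The holomorphic functions on $\mathcal U$ form a closed subring of $\cK$, which therefore contains the entries of $S$. This proves the claim, and shows that $QC$ is holomorphic on $\mathcal U\times\{|s|\le R_2\}$.

\emph{Step 3: all twists.} After an integral linear change of the $z_i$ and a rescaling of $P$, we may assume that $P$ is monic in $z_1$. Then $K\langle z\rangle$ is free over $K\langle P,z_2,\dots,z_m\rangle$, with a basis of powers of $z_1$. The coordinates of $C$ in this basis are meromorphic where $|P|=1$ and $|s|\le R_2$, the norm of $Q$ serving as a denominator. They are holomorphic where $|s|\le|\varpi|$. Theorem~\ref{hartogs}, with $P$ as the coordinate on $\DD$, shows that $C=F/D$ for elements $F,D$ of the Tate algebra $T$ of $\DD^m\times\{|s|\le R_2\}$. Since $T$ is factorial, we may take $F$ and $D$ coprime.

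Let $T'$ be the algebra of an affinoid subdomain. It is flat over $T$, so $F$ is not a zero divisor in $T'/DT'$. Hence $D$ divides, in $T'$, every element whose product with $C$ lies in $T'$. We apply this to three subdomains.

On $|s|\le|\varpi|$ the function $C$ is holomorphic, so $D$ is a unit there. We may therefore normalize $D(z,0)=1$.

On $\mathcal U\times\{|s|\le R_2\}$ we get $Q=DD'$ and $QC=FD'$, with $D'(z,0)=1$. The Gauss norm is multiplicative and $\|D'\|\ge1$. So $F$ and $D$ have norm at most $R_1^k$ in $T$.

On the polydisk $|z_i|\le1/R_2$, $|s|\le R_2$, the function $C$ is holomorphic by Lemma~\ref{trace}. So $D$ is a unit there, and $|D|=|D(0,0)|=1$.

Finally, fix $s$ with $|s|=R_2$ and replace $z$ by $z/s$. This gives the proposition with $H=R_1^N$.
\end{proof}

\subsection{A degenerate twist}
The series $C_h$ is built from traces. We now extract from it information about the matrix coefficients $\ev(\Psi_w1)$. Call a tuple $X$ \emph{nilpotent} if $X_w=0$ for all sufficiently long words $w$. For such a tuple, put
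\[
G_X(s)=\sum_w\ev(\Psi_w1)\,s^{|w|}X_w .
\]

\begin{Prop}\label{minors}
Let $X$ be a nilpotent tuple of integral $r\times r$ matrices. Let $I$ and $J$ be integral matrices of sizes $r\times m$ and $m\times r$, with $m\le r$. Then
\[
|\det(JG_X(\pi^{-1})I)|\le H^{2r}.
\]
\end{Prop}

\begin{proof}
Consider the tuple $X'$ of size $m+r$, depending on two variables $\varepsilon$ and $s$, given by
\[
X'_0=\begin{pmatrix}1&\varepsilon J\\ I&sX_0\end{pmatrix},\qquad X'_b=\begin{pmatrix}0&0\\0&sX_b\end{pmatrix}\quad(b\ne0).
\]
Suppose first that $h$ is a polynomial. We apply Lemma~\ref{trace}. Since $X$ is nilpotent, $\det(1-X'_{q-1})=1$, and the lower right block of the other determinant is unipotent. Eliminating that block gives
\[
C_h(X')=\det\Bigl(1-\Psi_0\otimes1-\varepsilon\sum_w s^{|w|}\,\Psi_0\Psi_w\Psi_0\otimes JX_wI\ \Big|\ P\otimes K^m\Bigr).
\]
Decompose $P=K\cdot1\oplus\ker(\ev)$. The operator $1-\Psi_0$ vanishes on the first summand. It preserves the second, and has unit determinant there. The component of $\Psi_0\Psi_w\Psi_0$ from the first summand to itself is $\ev(\Psi_w1)$. Therefore
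\[
C_h(X')=\eta\,\varepsilon^m\det(JG_X(s)I)+O(\varepsilon^{m+1}),\qquad\eta\in\OO^* .
\]
By passing to the limit over truncations, we get the same formula for general $h$.

Now compare the coefficients of $\varepsilon^m$ in $F(X')=D(X')C_h(X')$. This gives
\[
\bigl\|D(X')|_{\varepsilon=0}\bigr\|_{R_0}\cdot\|\det(JG_X(s)I)\|_{R_0}\le H^{m+r}.
\]
At $\varepsilon=s=0$ the tuple $X'$ is integral, so $|D(X')|=1$ there. The first factor is thus at least $1$.
\end{proof}

\subsection{Construction of the lattice}
We first construct a finite substitute for a lattice.

\begin{Def}
An \emph{$n$-chain} is a sequence of $\OO$-submodules $\cA_t\subset\cB_t\subset V$, for $0\le t\le n$, such that
\[
1\in\cB_t,\qquad\ev(\cA_t)\subset\OO,\qquad\pi^{-1}\Psi_b\cA_{t-1}\subset\cB_t\quad(t\ge1).
\]
Its \emph{cost} is the sum of the lengths of the modules $\cB_t/\cA_t$.
\end{Def}

\begin{Lem}\label{chains}
There is an integer $\kappa\ge1$ such that, for every $n$, some $n$-chain has cost at most $\kappa(n+1)$.
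\end{Lem}

\begin{proof}
Let $V_t$ be the span of the $\Psi_w1$ with $|w|\le t$, let $K_t$ be a copy of $K$, and let $E=\bigoplus_{t=0}^n(V_t\oplus K_t)$. Consider the following endomorphisms $T_e$ of $E$, each of which is zero on all summands but one:
\begin{gather*}
\mathrm{id}:V_t\to V_t,\qquad \pi^{-1}\Psi_b:V_{t-1}\to V_t,\qquad \ev:V_t\to K_t,\\
K_t\to V_t\ \ (1\mapsto1),\qquad \mathrm{id}:K_t\to K_{t'}\ \ (\text{all }t,t').
\end{gather*}
Consider pairs of finitely generated $\OO$-modules
\[
\cA=\bigoplus(\cA_t\oplus\alpha_t\OO),\qquad\cB=\bigoplus(\cB_t\oplus\beta_t\OO),
\]
both spanning $E$, such that $T_e\cA\subset\cB$ for all $e$. Such pairs exist, and they satisfy $\cA\subset\cB$. Choose one for which the length $l$ of $\cB/\cA$ is minimal.

We check that the reductions $\overline T_e:\cA/\varpi\cA\to\cB/\varpi\cB$ satisfy the hypothesis of Theorem~\ref{ncrank}. Suppose that $S'=\sum\overline T_eS$ has smaller dimension than $S$. Replacing $S$ by the sum of its projections to the summands does not change $S'$. So we may assume that $S$, like $S'$, is compatible with the direct sum decomposition. Replace $\cA$ and $\cB$ by $\varpi^{-1}$ times the preimages of $S$ and $S'$. This gives a pair of length $l-\dim S+\dim S'<l$, a contradiction.

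By Theorem~\ref{ncrank}, there are integral $d\times d$ matrices $Z_e$, over an unramified extension $\OO'$ of $\OO$, such that $\Phi=\sum T_e\otimes Z_e$ maps $\cA\otimes\OO'^d$ onto $\cB\otimes\OO'^d$. Thus
\[
|\det\Phi|=|\varpi|^{-dl}.
\]
The condition on the reductions of the $Z_e$ is Zariski open, so we may assume that all the $Z_e$ are invertible over $\OO'$. Multiplying the block rows of $\Phi$ by invertible integral matrices, we may assume that $Z_e=1$ for the maps $\mathrm{id}:V_t\to V_t$. The block of $\Phi$ on $\bigoplus V_t$ is then unipotent. Eliminating it gives
\[
|\det\Phi|=|\det(Y-JG_X(\pi^{-1})I)| .
\]
Here $Y$, $I$, $J$ and the $X_b$ are integral matrices of size $r=(n+1)d$, assembled from the $\pm Z_e$, and the $X_b$ are strictly block lower triangular. Expand the last determinant in minors of $JG_X(\pi^{-1})I$ and apply Proposition~\ref{minors}. We obtain $|\varpi|^{-dl}\le H^{2(n+1)d}$. So $l\le\kappa(n+1)$, with $\kappa$ independent of $n$.

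It remains to normalize the pair. We have $\alpha_t\in\beta_{t'}\OO$ for all $t,t'$. After multiplying $\cA$ and $\cB$ by a common scalar, we may assume that $\alpha_t\OO\subset\OO\subset\beta_t\OO$ for all $t$. We know that $\alpha_t\cdot1\in\cB_t$ and $\ev(\cA_t)\subset\beta_t\OO$. Replace $\cA_t$ by $\cA_t\cap\ev^{-1}(\OO)$, and $\cB_t$ by $\cB_t+\OO\cdot1$. This increases the length of $\cB_t/\cA_t$ by at most the length of $\beta_t\OO/\alpha_t\OO$. The result is an $n$-chain of cost at most $l$.
\end{proof}

\begin{Prop}\label{lattice}
There is a $\pi$-lattice for $h$ containing $1$.
\end{Prop}

\begin{proof}
Take an $n$-chain of minimal cost. Form two new sequences
\begin{align*}
&(\cA_0,\ \cA_0+\cA_1,\ \dots,\ \cA_{n-1}+\cA_n),\\
&(\cA_0\cap\cA_1,\ \dots,\ \cA_{n-1}\cap\cA_n,\ \cA_n),
\end{align*}
and do the same with the $\cB_t$. Both are $n$-chains. The exact sequences
\[
0\to\frac{\cB_{t-1}\cap\cB_t}{\cA_{t-1}\cap\cA_t}\to\frac{\cB_{t-1}}{\cA_{t-1}}\oplus\frac{\cB_t}{\cA_t}\to\frac{\cB_{t-1}+\cB_t}{\cA_{t-1}+\cA_t}\to0
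\]
show that their costs add up to twice the minimum. So both have minimal cost. Repeating the first operation $n$ times, we obtain an $n$-chain $(\cA_t^n,\cB_t^n)$ of cost at most $\kappa(n+1)$ in which both modules increase with $t$.

Let $l_t^n$ be the length of $\cB^n_t/\cA^n_t$. Choose $t_n\in\{0,\dots,n+1\}$ to maximize $\sum_{t<t_n}(l_t^n-2\kappa)$. The maximum is nonnegative, so $t_n\le(n+1)/2$. By maximality,
\begin{equation}\label{average}
l^n_{t_n}+\dots+l^n_{t_n+j}\le2\kappa(j+1)\qquad\text{whenever }t_n+j\le n .
\end{equation}

Fix a nonprincipal ultrafilter on the set of integers $n$. For $j\ge0$, let $\cA_j^\infty$ consist of those $v\in V$ that lie in $\cA^n_{t_n+j}$ for a set of $n$ in the ultrafilter. Define $\cB_j^\infty$ in the same way. These modules increase with $j$ and satisfy the conditions of a chain. By \eqref{average}, the integer $l^n_{t_n+j}$ takes a constant value $l_j$ on a set in the ultrafilter. Since $\OO/\varpi$ is finite, counting cosets shows that $\cB_j^\infty/\cA_j^\infty$ has length at most $l_j$. Using \eqref{average} again, we see that $l_j\le2\kappa$ for infinitely many $j$.

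Put $\cA=\bigcup_j\cA_j^\infty$ and $\cB=\bigcup_j\cB_j^\infty$. Every finite subset of $\cB$ lies in some $\cB_j^\infty$ with $l_j\le2\kappa$. So $\cB/\cA$ is finite. We also have $\ev(\cA)\subset\OO$, $\Psi_b\cA\subset\pi\cB$ and $1\in\cB$. Thus $\cA$ is a $\pi$-lattice, and a scalar multiple of it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{two three} gives (2)$\Leftrightarrow$(3), and Proposition~\ref{direct} gives (3)$\Rightarrow$(1). Propositions~\ref{lattice} and~\ref{to matrix} give (1)$\Rightarrow$(3), because $1/|\pi|$ can be taken arbitrarily close to $R$. If $R=\infty$, apply Proposition~\ref{lattice} with $K=\QQ_q$ and $\pi=p^j$ for all $j$. Lemma~\ref{diagonal} provides a $0$-lattice containing $1$. Proposition~\ref{to matrix} then gives an $\infty$-nuclear matrix, and Corollary~\ref{two three} shows that $f_\chi$ is $\infty$-regular.
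\end{proof}

Theorem~\ref{intro thm} is the case $q=p$, $R=\infty$.

\section{Consequences and examples}

Let $R(\chi)$ be the largest $R\le\infty$ for which condition (1) of Theorem~\ref{main} holds, and put $R(\chi)=1$ if there is none. The series $f_\chi$ depends additively on $\chi$, and the $R$-regular series form a vector space. This gives the following statement, which is not visible from the Euler products.

\begin{Cor}
We have $R(\chi\chi')\ge\min(R(\chi),R(\chi'))$, and $R(\chi^k)=R(\chi)$ for every nonzero $k\in\ZZ_p$.
\end{Cor}

Recall that $(c_i)$ is \emph{$c\log$-convergent} if $\liminf v_p(c_i)/\log_pi\ge c$, where $\log_p$ is the real logarithm to base $p$. Write $n(i)$ for the number of base $q$ digits of $i$, with $n(0)=0$.

\begin{Cor}
We have $R(\chi)>1$ if and only if $(c_i)$ is $c\log$-convergent for some $c>0$. For such a $c$ we have $R(\chi)\ge q^c$.
\end{Cor}

\begin{proof}
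The series $\sum v_ix^i$ with $|v_i|\le|\pi|^{n(i)}$ form a $\pi$-lattice for $h=1$. If $(c_i)$ is $c\log$-convergent and $|\pi|>q^{-c}$, then a scalar multiple of this lattice contains $f_\chi$. So $R(\chi)\ge q^c$, which is the radius found in \cite{DW}.

Conversely, suppose that $R(\chi)>1$. By Theorem~\ref{main} and Lemmas~\ref{regular} and~\ref{saturate}, there is a compact module $\cA\subset V^\circ$ that contains $1$ and $f_\chi$, is stable under the $\Lambda_b$, and satisfies $\Lambda_b(\cA\cap\varpi V^\circ)\subset\varpi\cA$. Choose $m$ such that all elements of $\cA$ have degree less than $q^{m-1}$ modulo $\varpi$. Applying $m-1$ Cartier operators makes them constant modulo $\varpi$. So $\Lambda_w\cA\subset\OO+\varpi\cA$ for $|w|=m$. By induction, $\Lambda_w\cA\subset\OO+\varpi^j\cA$ for $|w|\ge jm$. For $i\ge1$, the coefficient of $x^i$ in $f_\chi$ is a nonconstant coefficient of $\Lambda_wf_\chi$ for some word of length $n(i)-1$. It is therefore divisible by $\varpi^{\lfloor(n(i)-1)/m\rfloor}$.
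\end{proof}

\begin{Eg}
Let $q=p$ and $k\ge1$, and take $c_i=p^{\lceil n(i)/k\rceil}$ for $(i,p)=1$. This sequence is $c\log$-convergent only for $c\le1/k$, so its decay guarantees only the radius $p^{1/k}$. However, the series $\Lambda_wf_\chi$ span a finite dimensional space, so $R(\chi)=\infty$. The same holds if we multiply $c_i$ by any $p$-regular sequence in $\ZZ_p$, for instance by a polynomial in $i$ and the digit sum of $i$.
\end{Eg}

We end by showing that the untwisted $L$-function imposes no decay on $(c_i)$.

\begin{Prop}\label{universal}
Let $(c_i)_{(i,p)=1}$ be any null sequence in $\ZZ_q$, and let $D\in1+ps\ZZ_p\langle s\rangle$. By changing only the terms $c_{q^n-1}$, one obtains a character $\chi$ with
\[
L(\chi,s)=\frac{(1-s)D(s)}{(1-qs)D(qs)} .
\]
\end{Prop}

\begin{proof}
Apply Lemma~\ref{trace} to the twist $x^{q-1}$, which does not change the $L$-function. It gives $C(h_\chi,s)=(1-s)D_\chi(s)$, where $D_\chi\in1+ps\ZZ_p\langle s\rangle$ is the limit, over truncations, of the determinant of $1-s\Psi_0$ on the polynomials in $P$ without constant term. Modulo $p$, the operator $\Psi_0$ on this space is the nilpotent operator $\Lambda_0$.

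Suppose that we add $p^{m-1}\gamma$ to $c_{q^n-1}$, where $m\ge1$ and $\gamma\in\ZZ_q$. Modulo $p^{m+1}$, this adds $p^mg$ to $h_\chi$, where $g=\sum_{j<a}\sigma^j(\gamma)x^{(q^n-1)p^j}$. The resulting change in $D_\chi$ modulo $p^{m+1}$ is
\[
-p^m\sum_{l\ge1}s^l\Tr(\Lambda_0^l\circ g)=-p^m\Tr_{\ZZ_q/\ZZ_p}(\gamma)\sum_{l\mid n}s^l .
\]
The trace $\ZZ_q\to\ZZ_p$ is surjective, and the polynomials $\sum_{l\mid n}s^l$ span $s\FF_p[s]$. So if $D_\chi\equiv D\pmod{p^m}$, finitely many such changes give $D_\chi\equiv D\pmod{p^{m+1}}$. As $m\to\infty$, the sequences converge uniformly to a null sequence with $D_\chi=D$.
\end{proof}

\begin{Eg}
Take $D=1$. We obtain characters of infinite order, with $(c_i)$ decaying arbitrarily slowly, whose $L$-function is the rational function $(1-s)/(1-qs)$. If the decay is slower than logarithmic, then $R(\chi)=1$. With $c_1=1$, the sequence defines a $\ZZ_p$-tower whose $T$-adic $L$-function is rational at the nonclassical point $T=p$. This answers a question in \cite{Wan19}.
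\end{Eg}

\end{document}
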